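\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\dg}{{\dot\gamma}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Ber}{\operatorname{Ber}}

\title{$N=1$ supersymmetric bigravity to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this work we construct, to all orders in the fields, a locally
supersymmetric action that describes massless $N=1$ supergravity and
one self-interacting massive $(2,3/2,3/2,1)$ supermultiplet. Its
metric sector is Hassan-Rosen bigravity, with arbitrary values of the
two parameters of the potential. The complete theory, including the
fermions and the vector, has no interactions at scales below
$\Lambda_3=(m^2M)^{1/3}$. The construction uses two old minimal
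supergravities embedded in one chiral superspace and one auxiliary
chiral superfield.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

In this work we look for a minimal supersymmetric extension of
bigravity \cite{HR11} at the full nonlinear level. Recall that for a
generic potential the helicity zero mode of a massive graviton becomes
strongly coupled at $\Lambda_5=(m^4M)^{1/5}$, where $m$ is its mass
and $M$ is the Planck mass \cite{AGS02}. The potential of
\cite{dRG10,dRGT10}, on which bigravity is based, removes all
interactions below $\Lambda_3=(m^2M)^{1/3}$. For a massive spin-2
coupled to gravity this scale cannot be raised further
\cite{BH18,HFH26}. The question is whether the same can be achieved
for a whole supermultiplet.

The free massive $(2,3/2,3/2,1)$ supermultiplet is known both in
components \cite{Zin02} and in superfields \cite{BGLP02,GSS04,BGKP05}.
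Gregoire, Schwartz and Shadmi \cite{GSS04} added its mass term to the
nonlinear supergravity action and found strong coupling at
$\Lambda_5$. Ondo and Tolley \cite{OT16} conjectured that a theory
with a $\Lambda_3$ decoupling limit exists, together with a bigravity
version, and worked out its linear approximation. Cubic interactions
of the massive fields were studied in \cite{Zin18} and classified
on-shell in \cite{EJP22}. Recently Zinoviev \cite{Zin26} obtained the
cubic vertices that couple this supermultiplet to massless
supergravity, leaving the self-interaction and the massless limit
open. There are also other nonlinear proposals. The bosonic part of
the model \cite{Mal13} is not of the form \cite{dRGT10}, the spectrum
of the models \cite{MFG16} was not determined, and in Weyl
supergravity \cite{FKL18} the massive supermultiplet is a ghost.

Our result is the action (\ref{action}). It depends on two Planck
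masses $M_g$, $M_f$, on the mass $m$ and on two arbitrary real
parameters $\alpha_3$, $\alpha_4$, and it has the following
properties.
\begin{itemize}
\item It is locally supersymmetric. The spectrum in its supersymmetric
Minkowski vacuum consists of one massless $(2,3/2)$ and one massive
$(2,3/2,3/2,1)$ supermultiplet, both of positive norm.
\item It has a finite limit $m\to0$, $M_{g,f}\to\infty$ at fixed
$\Lambda_3$, to all orders in all the fields.
\item Its metric sector is the general Hassan-Rosen action with this
vacuum.
\end{itemize}
For $\alpha_3=\alpha_4=0$ the action is given in closed form. In
general it also contains polynomial corrections whose existence we
prove. As usual with supergravity prepotentials, we work with power
series around the vacuum, each term of which is local. We do not claim
that the Boulware-Deser mode is absent on backgrounds with a non-zero
vector or non-zero fermions.

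We use the criterion that led to the bosonic potential
\cite{AGS02,dRG10}: an arbitrary configuration of the scalar
Stueckelberg field must be a stationary point of the mass term. With
supersymmetry this field becomes a chiral superfield $\Phi$
\cite{GSS04}. The free mass term meets the criterion but is not
covariant under the two supergravity groups. Our main step is to find
a covariant expression that agrees with it to first order around any
finite $\Phi$.

The plan of the paper is the following. Section 2 describes the free
supermultiplet and its Stueckelberg fields. Section 3 introduces
covariant objects for a pair of supergravities. The interaction is
constructed in Section 4, and the three properties above are derived
in Section 5. Two appendices contain the longer calculations.

\noindent
{\bf Notation and conventions} The chiral superspace
$\mathbb{C}^{4|2}$ has coordinates $(y^a,\theta^\alpha)$, where
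$a=\alpha\da$. Flat real superspace is the surface
$y^{\alpha\da}-\bar y^{\alpha\da}=i\theta^\alpha\bar\theta^\da$. In the
coordinates $(y,\theta,\bar\theta)$ on this surface
\begin{equation}
D_\alpha=\partial_\alpha+i\bar\theta^\da\partial_{\alpha\da},\qquad
\bar D_\da=\frac{\partial}{\partial\bar\theta^\da},\qquad
D^2=D_2D_1,\qquad \bar D^2=\bar D_{\dot1}\bar D_{\dot2},
\end{equation}
and $\int d^8z=\int d^6z\,\bar D^2$. Spinor indices are raised by
$x^\beta=x_\alpha\epsilon^{\alpha\beta}$, with
$\epsilon^{12}=\epsilon_{12}=1$. Vector indices are moved by
$\eta^{ab}=-\frac12\epsilon^{\alpha\beta}\epsilon^{\da\db}$, so that
$\bar D^2D^2\Phi=\Box\Phi$ for chiral $\Phi$. We suppress contracted
lower dotted indices by writing
$$
\br{xv}=x_{\dot1}v_{\dot2}-x_{\dot2}v_{\dot1}.
$$
To antisymmetrize vector indices we use four constant anticommuting
symbols $c_a$, which play the role of a frame. A polynomial of degree
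$n$ in them is called an $n$-form, and a four-form is identified with
its coefficient of $c_{1\dot1}c_{1\dot2}c_{2\dot1}c_{2\dot2}$. The
$c_a$ anticommute with all odd quantities. Finally,
$\det(1+t\Pi)=\sum_n t^ne_n(\Pi)$.

\section{Kinematics}

In this section we rewrite the known free action in a form convenient
for us and fix the normalization of the Stueckelberg fields.

\subsection{Massive supermultiplet}

Linearized old minimal supergravity is described by a real superfield
$H^a$ and a chiral superfield $\sigma$. Its action $S_0[H,\sigma]$ is
invariant under
\begin{equation}
\delta H^{\alpha\da}=-i(\lambda-\bar\lambda)^{\alpha\da}
-\vartheta^\alpha\bar\theta^\da-\theta^\alpha\bar\vartheta^\da,\qquad
\delta\sigma=\partial_a\lambda^a-\partial_\alpha\vartheta^\alpha,
\label{gauge}
\end{equation}
where $\lambda^a$ and $\vartheta^\alpha$ are chiral. It was shown in
\cite{GSS04} (see also eq.~(3.10) of \cite{BGKP05}) that
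\begin{equation}
S_0[H,\bar D^2P]+\frac{m^2}{4}\int d^8z\,(H^aH_a+P^2),\qquad \bar P=P,
\label{gss}
\end{equation}
describes exactly one $(2,3/2,3/2,1)$ supermultiplet of mass $m$. The
massive vector is the lowest component $H^a|$. Up to signs, our $H^a$
and $P$ are two and three times those of \cite{GSS04}.

Let us impose $\sigma=\bar D^2P$ by adding
$\frac{m^2}{2}\int d^6z\,X(\sigma-\bar D^2P)+c.c.$ with a chiral
multiplier $X$. The equation for $P$ is algebraic, $P=X+\bar X$, so
(\ref{gss}) is equivalent to $S_0[H,\sigma]+m^2S_m$, where
\begin{equation}
S_m=\int d^8z\Big[\frac14H^aH_a-\frac12X\bar X\Big]
+\frac12\Big[\int d^6z\,X\sigma+c.c.\Big]. \label{Sm}
\end{equation}

\subsection{Scalar mode}

Consider $S_m$ on the pure gauge fields (\ref{gauge}), as a functional
of $\lambda$, $\vartheta$ and $X$. By the scalar mode we mean the
configuration
\begin{equation}
\lambda^a=\partial^a\Phi,\qquad \vartheta^\alpha=0,\qquad
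X=\bar D^2\bar\Phi, \label{mode}
\end{equation}
where $\Phi$ is an arbitrary off-shell chiral superfield. On it
$H_a=-i\partial_a(\Phi-\bar\Phi)$ and $\sigma=\Box\Phi$, and the
variations of $S_m$ are
\begin{align}
\delta_XS_m&=\frac12\int d^6z\,\delta X(\sigma-\bar D^2\bar X)=0,
\nonumber\\
\delta_\lambda S_m&=\frac12\int d^8z\,
(-iH_a\delta\lambda^a+\bar\Phi\,\partial_a\delta\lambda^a)
=\frac12\int d^8z\,\partial_a(\bar\Phi\,\delta\lambda^a)=0,
\label{null}\\
\delta_\vartheta S_m&=-\frac12\int d^8z\,
(H_{\alpha\da}\vartheta^\alpha\bar\theta^\da
+\bar\Phi\,\partial_\alpha\vartheta^\alpha)
=-\frac12\int d^8z\,\bar\Phi D_\alpha\vartheta^\alpha=0. \nonumber
\end{align}
Thus $S_m$ is stationary on (\ref{mode}). Being quadratic, it also
vanishes there.

We shall need the following objects, given here on the scalar mode:
\begin{equation}
\chi_\alpha{}^b=D_\alpha H^b,\qquad
\xi^\da=\chi_\alpha{}^{\alpha\da},\qquad
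\Pi_{\alpha\da}{}^b=\bar D_\da D_\alpha H^b
=\partial_{\alpha\da}\partial^b\Phi .
\end{equation}
The matrix $\Pi_{ab}$ is chiral and symmetric. Writing $e_n=e_n(\Pi)$,
we have
\begin{equation}
e_1=\bar D^2\bar X,\quad
\xi^\da=\frac12\epsilon^{\da\db}\bar D_\db\bar X,\quad
D^2H_a=-i\partial_a\bar X,\quad
\Pi_{ab}-\bar\Pi_{ab}=i\partial_aH_b. \label{ident}
\end{equation}

\subsection{Stueckelberg fields}
\label{norm}

Let us write $(H,\sigma)$ as $(h,s)$ plus a transformation
(\ref{gauge}) with the parameters $\lambda/m+\partial\Phi/m^2$ and
$\vartheta/m$, and put $X=\varphi/m+\bar D^2\bar\Phi/m^2$. We check
that these powers of $m$ are the correct ones.

At generic momentum $H^a$ contains the superspins
$3/2,1,1/2,1/2,0$ \cite{GSS04}. The last four carry 48 real
components and are in one-to-one correspondence with
$(\lambda,\vartheta)$, the superspin 0 being the gradient part of
$\lambda$. So we may choose the gauge where $h$ has only superspin
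$3/2$ and $(\lambda,\vartheta)$ has no superspin 0. Then the kinetic
operator of $h$ is proportional to $\Box-m^2$. The action of
$(\lambda,\vartheta)$ is $\frac14\int d^8z\,(\delta H)^2$, which is
non-degenerate and independent of $m$. The remaining part is
\begin{equation}
\int d^8z\Big[-\frac13s\bar s-\frac12\varphi\bar\varphi
+\frac12(s\bar\Phi+\bar s\Phi)\Big]
+\frac m2\Big[\int d^6z\,\varphi s+c.c.\Big],
\end{equation}
and it is non-degenerate at $m=0$. Hence all propagators have finite
limits as $m\to0$.

\section{Two $N=1$ supergravities}

We use the geometric description of old minimal supergravity
\cite{OS78,SG79,BK98}. A configuration is a real $(4|4)$-dimensional
surface $\cM\subset\mathbb{C}^{4|2}$ together with a holomorphic
volume form $\Sigma$:
\begin{equation}
\cM:\quad y-\bar y=i(\theta\bar\theta+h),\qquad \Sigma=(1-s)\,d^6z.
\label{prep}
\end{equation}
The gauge group consists of the holomorphic changes of coordinates and
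includes local supersymmetry. Up to local Lorentz transformations,
these data determine the supervielbein $E^A$, the connection and the
covariant derivatives $\cD_A$ on $\cM$. Chiral scalars are
restrictions of holomorphic functions. The action $-3M^2\int d^8z\,E$
contains $\frac12M^2\sqrt{-g}R$, and its quadratic part is
$M^2S_0[h,s]$.

Now we take two configurations, $(\cM_g,\Sigma_g)$ and
$(\cM_f,\Sigma_f)$, in the same $\mathbb{C}^{4|2}$, and a holomorphic
function $X$. To measure the separation of the two surfaces we use an
exponential map, as in the background field method \cite{GS81}. To a
point $z'\in\cM_f$ and a real vector $H^a$ at $z'$ we assign the point
of $\mathbb{C}^{4|2}$ where each holomorphic function $F$ takes the
value
\begin{equation}
\sum_{n\ge0}\frac{1}{n!}\Big(\frac i2\Big)^nH^{a_1}\cdots H^{a_n}\,
\cD^f_{a_1}\cdots\cD^f_{a_n}F(z').
\end{equation}
By the Leibniz rule this expression respects products, so it does
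define a point, independently of coordinates. The pairs $(z',H)$ are
coordinates in a neighborhood of $\cM_f$. Thus each point of $\cM_g$
has a foot point $z'$ and a vector $H^a$.

We pull back the supervielbein and the Lorentz connection of $f$ to
$\cM_g$ by the foot point map. From now on $\cD_\alpha$ is the spinor
derivative of $g$, and it acts on $f$-indices with this connection.
Let $A_\alpha{}^\beta$ be the value of the one-form $E_f^\beta$ on
$\cD_\alpha$. It converts $g$-indices into $f$-indices, and we define
\begin{gather}
\Delta=\det A,\qquad
\nabla_\alpha=(A^{-1})_\alpha{}^\beta\cD_\beta,\qquad
\bar\nabla_\da=(\bar A^{-1})_\da{}^\db\bar\cD_\db, \nonumber\\
\chi_\alpha{}^b=\nabla_\alpha H^b,\qquad
\Pi_{\alpha\da}{}^b=\bar\nabla_\da\chi_\alpha{}^b,\qquad
\psi_{\alpha\da}{}^\beta=(A^{-1}\bar\nabla_\da A)_\alpha{}^\beta .
\end{gather}
We denote by $\omega_{\alpha\da}{}^\beta$ the part of $\psi$ traceless
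in $\alpha,\beta$, and put
$\omega\cdot\chi=\omega_{\alpha\da}{}^\gamma\chi_\gamma{}^{\alpha\da}$.
We also introduce the one-forms
\begin{equation}
\sH=H^bc_b,\qquad u_\alpha=\chi_\alpha{}^bc_b,\qquad
p_{\alpha\da}=\Pi_{\alpha\da}{}^bc_b .
\end{equation}
Note that $u_\alpha$ is commuting. All these objects are covariant
under holomorphic changes of coordinates and under both local Lorentz
groups.

\noindent
{\bf Flat supergravities} Suppose that $g$ is flat in the coordinates
$(y,\theta)$ and $f$ is flat in the coordinates
\begin{equation}
Y^a=y^a+\lambda^a(y,\theta),\qquad
\Theta^\alpha=\theta^\alpha+\vartheta^\alpha(y,\theta). \label{link}
\end{equation}
Then $\cD_\alpha=D_\alpha$ and, exactly,
\begin{equation}
H^{\alpha\da}=-i(Y-\bar Y)^{\alpha\da}-\Theta^\alpha\bar\Theta^\da,
\quad A_\alpha{}^\beta=D_\alpha\Theta^\beta,\quad
\frac{\Sigma_f}{\Sigma_g}=\Ber\frac{\partial(Y,\Theta)}
{\partial(y,\theta)}\equiv\mathcal{B}. \label{flat}
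\end{equation}
The scalar mode is still defined by (\ref{mode}), but now $\Phi$ is
finite. The sign $\approx$ will mean equality to all orders in $\Phi$
and to first order in the deviations of $\lambda$, $\vartheta$, $X$
from (\ref{mode}). In this sense $H^a$ is given by the linear formula
(\ref{gauge}), and
\begin{equation}
\Delta-1\approx\tau\equiv D_\alpha\vartheta^\alpha,\qquad
\psi_{\alpha\da}{}^\beta\approx i\partial_{\alpha\da}\vartheta^\beta .
\label{dev}
\end{equation}

\section{Interactions}
\label{inter}

In this section we construct three invariants $S_2$, $S_3$ and $S_4$.
For flat $g$ and $f$, each of them vanishes on the scalar mode
together with its first variation.

\subsection{Quadratic potential}

The direct covariantization of (\ref{Sm}) replaces $\sigma$ by
$\mathcal{B}-1$. On the scalar mode this equals
$\Box\Phi+e_2+e_3+e_4$, and the last three terms produce interactions
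below $\Lambda_3$. We compensate them by an integral over the full
superspace:
\begin{equation}
S_2=\int d^8z\,E_g\Big[\frac14H^aH_a
-\frac12(X\bar X+XK+\bar X\bar K)\Big]
+\frac12\Big[\int X(\Sigma_f-\Sigma_g)+c.c.\Big], \label{S2}
\end{equation}
where
\begin{align}
K&=\Delta\bar\Delta\,K_0+K_1
+\frac12\bar X\,(\Delta\bar\Delta^3-1+\omega\cdot\chi),\nonumber\\
K_0&=u^\alpha u^\beta\Big[\frac12\br{c_\alpha c_\beta}
+\frac13\br{p_\alpha c_\beta}+\frac1{12}\br{p_\alpha p_\beta}\Big],
\label{K}\\
K_1&=u^\alpha u^\beta u_\gamma
\Big[\frac16\br{\omega_\alpha{}^\gamma c_\beta}
+\frac1{24}\br{\omega_\alpha{}^\gamma p_\beta}\Big].\nonumber
\end{align}
Here $K_0$ removes $e_2+e_3+e_4$, and the rest of $K$ takes care of
the terms linear in $\vartheta$ and $\bar\vartheta$. In Appendix A we
derive the identity
\begin{equation}
\mathcal{B}-1-\bar D^2K\approx
\partial_a\lambda^a-\partial_\alpha\vartheta^\alpha . \label{main}
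\end{equation}
Since $X$ is chiral, it gives $S_2\approx S_m$, and then (\ref{null})
gives $S_2\approx0$. Note also that $K$ is at least quadratic in the
fields, so the quadratic part of $S_2$ is $S_m$.

\subsection{Cubic and quartic potentials}

We begin with two real invariants
\begin{align}
\hat S_3&=-\frac13\int d^8z\,E_g\;
\sH\,\cD^\alpha\sH\,\bar\cD^\da\sH\;
A_\alpha{}^\beta\bar A_\da{}^\db c_{\beta\db},\nonumber\\
\hat S_4&=-\frac1{24}\int d^8z\,E_g\;
\sH\,\cD^\alpha\sH\,\bar\cD^\da\sH\;[\bar\cD_\da,\cD_\alpha]\sH
\label{S34}
\end{align}
and vary them around the scalar mode. Put $\bar u_\da=\bar D_\da\sH$
and $q_{\alpha\da}=D_\alpha\bar u_\da=-\bar\Pi_{\alpha\da}{}^bc_b$.
Then $p$ is chiral, $q$ is antichiral, and
\begin{equation}
(p+q)_a=i\partial_a\sH,\qquad
\br{p^\alpha c_\alpha}=\br{q^\alpha c_\alpha}
=\br{p^\alpha p_\alpha}=\br{q^\alpha q_\alpha}=0. \label{sym}
\end{equation}
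By reality it is enough to vary $\lambda$ and $\vartheta$ at fixed
$\bar\lambda$ and $\bar\vartheta$:
$$
\delta\sH=\kappa=-i\,\delta\lambda^ac_a+\bar\theta^\da\zeta_\da,\qquad
\zeta_\da=\vartheta^\beta c_{\beta\da}=\bar D_\da\kappa .
$$
For an anticommuting one-form $x_{\alpha\da}$ let us denote
\begin{equation}
I(x)=\int d^8z\,\sH u^\alpha\zeta^\da x_{\alpha\da},\qquad
J=\int d^8z\,\sH u^\alpha\bar u^\da D_\alpha\zeta_\da .
\end{equation}
Integration by parts gives
\begin{align}
\int d^8z\,\sH(D^\alpha\kappa)\bar u^\da x_{\alpha\da}
&=\int d^8z\,\kappa\big[u^\alpha\bar u^\da x_{\alpha\da}
-\sH\br{q^\alpha x_\alpha}-\sH\bar u^\da D^\alpha x_{\alpha\da}\big],
\nonumber\\
I(x)&=\int d^8z\,\kappa\big[u^\alpha\bar u^\da x_{\alpha\da}
-\sH\br{p^\alpha x_\alpha}-\sH u^\alpha\bar D^\da x_{\alpha\da}\big].
\label{parts}
\end{align}
{\bf Variation of $\hat S_3$} By (\ref{sym}) and (\ref{parts}), each
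of the three factors containing $\sH$ contributes $I(c)$. The matrix
$A$ contributes $J$. So we obtain
\begin{equation}
-3\,\delta\hat S_3=3I(c)+J. \label{var3}
\end{equation}
{\bf Variation of $\hat S_4$} The last factor is $p-q$, and it changes
by $i\partial_{\alpha\da}\kappa-2D_\alpha\zeta_\da$. The variations of
the first two factors, together with the term $i\partial\kappa$, add
up to
$$
\int d^8z\,\kappa\big[u^\alpha\bar u^\da(3p-q)_{\alpha\da}
-\sH\br{q^\alpha p_\alpha}+\sH u^\alpha\bar D^\da q_{\alpha\da}\big]
=I(3p-q).
$$
Here we used $i\partial_{\alpha\da}u^\alpha=D^\alpha p_{\alpha\da}$
and $i\partial_{\alpha\da}\bar u^\da=\bar D^\da q_{\alpha\da}$. The
third factor gives $I(p-q)$, and therefore
\begin{equation}
-24\,\delta\hat S_4=4I(p)-2I(q)-2J. \label{var4}
\end{equation}
Both (\ref{var3}) and (\ref{var4}) vanish at $\vartheta=0$. In
particular, $\hat S_3$ and $\hat S_4$ do not change with $\Phi$, so
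they vanish on the scalar mode.

\noindent
{\bf Corrections} Let us call a variation removable if it has the form
\begin{equation}
\int d^8z\,(\tau\,C+i\partial_a\vartheta^\beta\,C^a_\beta),
\label{rem}
\end{equation}
where $C$ and $C^a_\beta$ are Lorentz covariant polynomials in $H$,
$X$, $\bar X$ and their derivatives. They may not contain $\Phi$ in
any other way. By (\ref{dev}), such a variation is compensated by the
invariant
\begin{equation}
-\int d^8z\,E_g\big[(\Delta-1)C+\psi_a{}^\beta C^a_\beta\big]+c.c.,
\label{corr}
\end{equation}
in which $D$, $\bar D$, $i\partial$ are replaced by $\nabla$,
$\bar\nabla$, $\{\nabla,\bar\nabla\}$. This invariant vanishes on the
scalar mode and produces no other first order variation.

All terms in (\ref{var3}) and (\ref{var4}) are removable. Indeed, let
$d=c_a\partial^a$. On the scalar mode $\sH=-id(\Phi-\bar\Phi)$, so
$\sH$, $u$ and $\bar u$ are closed. Since $(p+q)_a=i\,dH_a$, in
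$I(p+q)$ we can move $d$ onto $\zeta$, which gives the form
(\ref{rem}). Next, integrating $D_\alpha$ by parts and using
$u^\alpha u_\alpha=0$, we find
$$
J=I(q)-\int d^8z\,\sH(D_\alpha u^\alpha)\bar u^\da\zeta_\da .
$$
By (\ref{ident}), $D_\alpha u^\alpha$ is proportional to $d\bar X$, so
the last term is removable for the same reason. This leaves $I(c)$ and
$I(p)$, which are shown to be removable in Appendix B.

We define $S_3$ and $S_4$ as $\hat S_3$ and $\hat S_4$ plus the
corresponding corrections (\ref{corr}). They are at least cubic in the
fields, have the same dimension as $S_2$, and satisfy $S_3\approx0$,
$S_4\approx0$.

\section{Supersymmetric bigravity}

Collecting all the pieces, we obtain
\begin{equation}
S=-3M_g^2\int d^8z\,E_g-3M_f^2\int d^8z\,E_f
+m^2M^2\,(S_2+\alpha_3S_3+\alpha_4S_4), \label{action}
\end{equation}
where $M^{-2}=M_g^{-2}+M_f^{-2}$. Every term is invariant under the
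common holomorphic changes of coordinates, so local supersymmetry is
manifest and closes off-shell.

\subsection{Spectrum}

The interaction is at least quadratic in $H$, $X$ and
$\Sigma_f-\Sigma_g$. Hence any solution of pure supergravity gives a
solution with $g=f$ and $X=0$. In particular, flat superspace is a
supersymmetric vacuum. To linear order around it $H=h_g-h_f$ and
$\sigma=s_g-s_f$, and the quadratic action is
\begin{equation}
(M_g^2+M_f^2)\,S_0[h_+,s_+]+M^2\big(S_0[H,\sigma]+m^2S_m\big).
\end{equation}
Here $(h_+,s_+)$ is the average of the two prepotentials with weights
proportional to $M_g^2$ and $M_f^2$. By Section 2 this describes one
massless and one massive supermultiplet, both with the correct sign of
the kinetic term.

\subsection{Strong coupling scale}

Let us describe $g$ and $f$ in independent coordinates $(y,\theta)$
and $(Y,\Theta)$, with prepotentials $(h_g,s_g)/M_g$ and
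$(h_f,s_f)/M_f$. The transition functions are Stueckelberg fields and
do not change the theory. With the normalization of Section
\ref{norm} we have
\begin{equation}
Y^a=y^a+\frac{\partial^a\Phi}{\Lambda_3^3}+\frac{\lambda^a}{mM},\qquad
\Theta^\alpha=\theta^\alpha+\frac{\vartheta^\alpha}{mM},\qquad
X=\frac{\bar D^2\bar\Phi}{\Lambda_3^3}+\frac{\varphi}{mM}.
\end{equation}
Now we send $m\to0$ keeping $\Lambda_3^3=m^2M$ and $M_g/M_f$ fixed.
The two supergravity actions do not contain the Stueckelberg fields
and become free. Consider a term of the interaction with $n_h$
prepotentials, $n_v$ fields $\lambda,\vartheta,\varphi$ and any number
of $\Phi$, conjugates included. Its coefficient is proportional to
\begin{equation}
\frac{m^2M^2}{M^{n_h}(mM)^{n_v}}\ \propto\ m^{2n_h+n_v-2}.
\end{equation}
It can diverge only if $n_h=0$ and $n_v\le1$. These terms are the
value and the first variation of $S_2+\alpha_3S_3+\alpha_4S_4$ on the
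scalar mode for flat $g$ and $f$, and they vanish by Section
\ref{inter}. Thus all vertices, as well as all propagators, have
finite limits. There is no interaction at a scale below $\Lambda_3$.

\subsection{Metric sector}

Let us take both supergravities in the Wess-Zumino gauge and identify
the two space-times by the real part of $Y^a|$. By the metric sector
we mean the configurations where all fermions, the vector $H^a|$ and
the auxiliary scalar $X|$ vanish.

We assign dimension $-1$ to $y$ and $X$, and $-1/2$ to $\theta$. The
component Lagrangian $V$ of $S_2+\alpha_3S_3+\alpha_4S_4$ then has
dimension zero, while the only bosonic fields of negative dimension
are $H^a|$ and $X|$. So in the metric sector $V$ contains neither
derivatives nor the auxiliary fields of the two supergravities, which
have dimension one and therefore vanish by their equations. It is an
algebraic function of the two frames and of
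$$
A_\alpha{}^\beta|,\qquad F^a=D^2Y^a|,\qquad F=D^2X|.
$$
These three fields are auxiliary. Indeed, for equal frames the
quadratic part of $V$ follows from (\ref{Sm}):
$$
-2(\operatorname{Re}\tau)^2-\frac12\Omega_{ab}\Omega^{ab}
+\frac12F^a\bar F_a-\frac12|F|^2-\operatorname{Re}(F\tau),
$$
where $\Omega_{ab}$ is the Lorentz generator defined by the traceless
part of $A$. This form is non-degenerate, so near the vacuum $V$ has a
unique stationary point in $A$, $F^a$ and $F$.

Since $V$ is algebraic, we may find this point using constant frames.
We choose them so that $1+\Pi=\sqrt{g^{-1}f}$ is their ratio, with
$\Pi_{ab}$ real and symmetric. This is the scalar mode with
$\Phi=\frac12\Pi_{ab}y^ay^b$, for which
\begin{equation}
H^b=\theta^\alpha\bar\theta^\da\Pi_{\alpha\da}{}^b,\qquad X|=0,\qquad
A=1,\qquad F^a=0,\qquad F=e_1 .
\end{equation}
By Section \ref{inter} it is the stationary point. Using (\ref{main}),
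the contribution of $S_2$ to $V$ is
$$
-\frac12\operatorname{tr}\Pi^2-\frac12e_1^2+e_1^2=e_2 .
$$
In $S_3$ and $S_4$ the corrections (\ref{corr}) vanish, $q=-p$, and
for $x=c,p$
$$
D^2\bar D^2\big(\sH u^\alpha\bar u^\da x_{\alpha\da}\big)
=-\br{p^\alpha p^\beta}\br{p_\alpha x_\beta}.
$$
By (\ref{en}) they contribute $e_3$ and $e_4$. Thus in the metric
sector the Lagrangian is
\begin{equation}
\frac{M_g^2}{2}\sqrt{-g}\,R_g+\frac{M_f^2}{2}\sqrt{-f}\,R_f
+m^2M^2\sqrt{-g}\,(e_2+\alpha_3e_3+\alpha_4e_4)
\big(\sqrt{g^{-1}f}-1\big). \label{HR}
\end{equation}
This is the general Hassan-Rosen Lagrangian with the Minkowski vacuum
$g=f$ and the graviton mass $m$.

\subsection{Cubic vertices and limits}

Let us compare with \cite{Zin26}. An on-shell amplitude for one
massless and two massive supermultiplets depends on five Grassmann
variables. The four supercharges leave two invariants, of opposite
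statistics \cite{HKT19}, so only one of them can occur. It is
multiplied by a polynomial in the polarization spinors. The component
with three spin-2 particles is this polynomial times a fixed non-zero
factor, and so it determines the whole amplitude. Both here and in
\cite{Zin26} this component is the one of bigravity. Hence
(\ref{action}) reproduces the vertices of \cite{Zin26} on-shell.

For $m\to0$ at fixed $M_g$ and $M_f$, the action (\ref{action})
separates into two independent massless supergravities. This is the
supersymmetric counterpart of the separation discussed in
\cite{Zin26}. For $M_f\to\infty$ at fixed $m$ and $M_g$, the
supergravity $f$ is frozen to flat superspace. We then obtain a theory
of a single massive supermultiplet with global supersymmetry and a
$\Lambda_3$ decoupling limit, whose metric sector is the massive
gravity of \cite{dRGT10}.

\section{Conclusion}

We have shown that Hassan-Rosen bigravity around Minkowski space has,
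for all values of $\alpha_3$ and $\alpha_4$, an $N=1$ supersymmetric
extension with the minimal spectrum and no interactions below
$\Lambda_3$. This completes the cubic vertices of \cite{Zin26} to all
orders and adds the self-interaction. It raises the scale $\Lambda_5$
of \cite{GSS04} to $\Lambda_3$ and provides a nonlinear theory with
the scaling limit conjectured in \cite{OT16}.

Our criterion fixes the action only to first order around the scalar
mode, so the extension is not unique. It would be interesting to know
whether this freedom allows one to keep the Hamiltonian constraints of
bigravity when the vector and the fermions are switched on. The ghosts
of supersymmetric cubic Galileons \cite{KLO13} suggest that this may
restrict the parameters or even be impossible. Until this is settled,
(\ref{action}) should be regarded as an effective theory valid below
$\Lambda_3$.

\appendix

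\section{Quadratic potential}

Here we derive (\ref{main}). For flat supergravities $\bar\nabla_\da$
is the derivative with respect to $\bar\Theta^\da$ at fixed
$(y,\theta)$. These derivatives anticommute, and the change of
variables in the Berezin integral gives
$\bar D^2K=\bar\nabla^2(\bar\Delta K)$. We denote $\bar\nabla_\da F$
by $F'_\da$. For commuting $F$ and $G$ we have
\begin{equation}
\bar\nabla^2(FG)=F\bar\nabla^2G+G\bar\nabla^2F+\br{F'G'}. \label{leib}
\end{equation}
Put $\rho=\frac12\tau+\bar\tau$. Then
\begin{equation}
\bar\Delta K\approx(1+2\rho)K_0+K_1
+\frac12\bar X(\tau+3\bar\tau+\omega\cdot\chi). \label{DK}
\end{equation}
Note that $\bar D^2\tau=\bar D^2\bar\tau=0$ and
$\bar D_\da\omega\approx0$. For a commuting first order quantity $G$
with $\bar D^2G\approx0$, the identities (\ref{ident}) give
\begin{equation}
\bar\nabla^2(\bar XG)\approx Ge_1+2G'_\da\xi^\da . \label{XG}
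\end{equation}

\subsection{Berezinian}

Let $W=1+\Pi$. From (\ref{flat}) we obtain
\begin{equation}
W_{\alpha\da}{}^b=-i\bar\nabla_\da\nabla_\alpha Y^b
=(A^{-1})_\alpha{}^\gamma(\bar A^{-1})_\da{}^\dg
\big[\partial_{\gamma\dg}Y^b
-\partial_{\gamma\dg}\Theta^\delta\,\nabla_\delta Y^b\big].
\end{equation}
The determinant of the matrix in brackets is $\mathcal{B}\Delta$, so
\begin{equation}
\mathcal{B}=\Delta\bar\Delta^2\det W\approx(1+2\rho)\det W .
\end{equation}
To first order
\begin{equation}
W_{\alpha\da}{}^b\approx\partial_{\alpha\da}Y^b
-D_\alpha\vartheta^\gamma\,\partial_{\gamma\da}Y^b
-\bar D_\da\bar\vartheta^\dg\,\partial_{\alpha\dg}Y^b
+i\psi_{\alpha\da}{}^\gamma D_\gamma Y^b . \label{W}
\end{equation}
On the scalar mode both partial traces of $\Pi$ equal $e_1/2$ times
the unit matrix, and
$-iD_\gamma Y^{\beta\db}=\chi_\gamma{}^{\beta\db}
+\delta_\gamma^\beta\bar\theta^\db$. Taking the trace of (\ref{W}) and
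writing $\sigma_0=\partial_a\lambda^a-\partial_\alpha\vartheta^\alpha$,
we find
$$
e_1\approx\sigma_0-2\rho-\frac12(\tau+\bar\tau)e_1-\omega\cdot\chi
-\frac12\tau'_\da\xi^\da .
$$
Therefore
\begin{equation}
\mathcal{B}-1-\sigma_0\approx(1+2\rho)(e_2+e_3+e_4)
+\frac12(\tau+3\bar\tau)e_1-\omega\cdot\chi-\frac12\tau'_\da\xi^\da .
\label{target}
\end{equation}
We have to show that $\bar\nabla^2$ of (\ref{DK}) equals this
expression.

\subsection{Leading terms}

We have $\bar\nabla_\da u_\alpha=p_{\alpha\da}$ and
$\bar\nabla_\db p_{\alpha\da}=\epsilon_{\db\da}\nu_\alpha$, where
$\nu_\alpha=\bar\nabla^2u_\alpha$. Differentiating (\ref{W}) we get
\begin{equation}
\nu_\alpha\approx-\br{\rho'w_\alpha}
-\br{\omega_\alpha{}^\gamma w_\gamma},\qquad w=c+p. \label{nu}
\end{equation}
Below $x,v,z$ stand for linear combinations of $c$ and $p$, and for a
commuting spinor $r$ we write $x_r=r^\alpha x_\alpha$. In terms that
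are already of first order we may use (\ref{sym}), so that
$\br{x_\alpha v_\beta}$ is symmetric in $\alpha,\beta$.

For anticommuting doublets we have $\br{xv}=\br{vx}$ and
\begin{equation}
\br{xv}z_\da+\br{vz}x_\da+\br{zx}v_\da=0. \label{sch}
\end{equation}
It follows that $\br{x^\alpha x^\beta}\br{x_\alpha x_\beta}
=12\,x_{1\dot1}x_{1\dot2}x_{2\dot1}x_{2\dot2}$, and then
\begin{equation}
\br{p^\alpha p^\beta}\br{c_\alpha c_\beta}\approx2e_2,\quad
\br{p^\alpha p^\beta}\br{p_\alpha c_\beta}=3e_3,\quad
\br{p^\alpha p^\beta}\br{p_\alpha p_\beta}=12e_4. \label{en}
\end{equation}
The last two relations are obtained by putting $x=c+tp$. The left side
of the first is an invariant linear function of the $2\times2$ minors
of $\Pi$, so it is a combination of $e_2$ and
$\epsilon^{abcd}\Pi_{ab}\Pi_{cd}$. The latter is of second order, and
$\Pi=1$ fixes the coefficient of $e_2$.

Now we apply (\ref{leib}) to $\br{x_uv_u}$. The factor
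$u^\alpha u^\beta$ gives
$\br{p^\alpha p^\beta}\br{x_\alpha v_\beta}+2\br{x_uv_\nu}$. Since
$\bar\nabla_\db\br{p_\alpha c_\beta}=-\nu_\alpha c_{\beta\db}$, and
likewise for the other $p$, each factor $p$ adds one more
$\br{x_uv_\nu}$. As a result
\begin{equation}
\bar\nabla^2K_0\approx e_2+e_3+e_4+R,\qquad
R=\br{c_uw_\nu}+\frac13\br{p_up_\nu}. \label{R}
\end{equation}
We split $R=R_\rho+R_\omega$ according to the two terms of (\ref{nu}).

For an anticommuting doublet $n_\da$ let us define
$$
T_{n,r}(x,v,z)=\br{nx^\alpha}\br{v_\alpha z_r}.
$$
By (\ref{sym}) and (\ref{sch}) it is totally symmetric in $x,v,z$. For
any commuting one-form $\mu=\mu^bc_b$ we have
\begin{equation}
\mu\,T_{n,r}(c,c,c)=3\,r_\alpha n_\da\,\mu^{\alpha\da}. \label{Tccc}
\end{equation}
It is enough to check this for $r=(1,0)$ and $n=(n_{\dot1},0)$, when
$T=3n_{\dot1}c_{1\dot2}c_{2\dot1}c_{2\dot2}$.

\subsection{Terms with $\tau$ and $\bar\tau$}

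With $T=T_{\rho',u}$ we have
\begin{align*}
2\br{\rho'K_0'}&=2T(p,c,c)+\frac43T(p,p,c)+\frac13T(p,p,p),\\
R_\rho&=-T(w,w,c)-\frac13T(w,p,p).
\end{align*}
The sum of these two lines is $-T(c,c,c)=-3\rho'_\da\xi^\da$. By
(\ref{XG}), the term $\frac12\bar X(\tau+3\bar\tau)$ in (\ref{DK})
contributes $\frac12(\tau+3\bar\tau)e_1+(\tau+3\bar\tau)'_\da\xi^\da$.
Together with $(1+2\rho)(e_2+e_3+e_4)$, this gives all of
(\ref{target}) except $-\omega\cdot\chi$.

\subsection{Terms with $\omega$}

By linearity we may take $\omega_{\alpha\da}{}^\gamma
=r_\alpha r^\gamma n_\da$ with constant $r$. Let
$U(x;v,z)=\br{nx_r}\br{v_rz_u}$. Then
\begin{align}
R_\omega={}&-U(c;c,c)-\big[U(p;c,c)+U(c;c,p)\big]\nonumber\\
&-\Big[\frac13U(c;p,p)+U(p;c,p)\Big]-\frac13U(p;p,p). \label{Rom}
\end{align}
The identity $u^\alpha r^\beta-r^\alpha u^\beta
=-u_r\epsilon^{\alpha\beta}$ gives
$$
\br{nx_u}\br{v_rz_r}=U(x;v,z)-u_rT_{n,r}(x,v,z).
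$$
By (\ref{sch}), the cyclic sum of $\br{nx_r}\br{v_rz_r}$ vanishes.
Differentiating it with respect to $r$ in the direction $u$, we obtain
\begin{equation}
U(x;v,z)+U(v;z,x)+U(z;x,v)=u_rT_{n,r}(x,v,z). \label{cyc}
\end{equation}
{\bf No factors $p$} From (\ref{cyc}) and (\ref{Tccc}) we get
$U(c;c,c)=\omega\cdot\chi$. So the first term of (\ref{Rom}) is the
missing term of (\ref{target}). It remains to cancel the others.

\noindent
{\bf One factor $p$} The derivation $c\to p$ multiplies any four-form
by $e_1$. Applying it to $U(c;c,c)$, including the $c$ inside $u$, we
find
\begin{equation}
U(p;c,c)+2U(c;c,p)=e_1\,\omega\cdot\chi-\omega\cdot(\chi\Pi),
\label{U1}
\end{equation}
where $(\chi\Pi)_\gamma{}^b=\chi_\gamma{}^a\Pi_a{}^b$. For symmetric
$\Pi$ we also have
\begin{equation}
U(p;c,c)=\omega\cdot(\chi\Pi)
-2\,\omega_{\alpha\da}{}^\gamma\,\Pi_{\gamma\db}{}^{\alpha\da}\xi^\db .
\label{U2}
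\end{equation}
Indeed, for $\Pi=1$ both sides equal $\omega\cdot\chi$. The traceless
symmetric matrices are spanned by
$\Pi_{\alpha\da}{}^{\beta\db}=k_\alpha\bar k_\da k^\beta\bar k^\db$.
For these, using
$c_{\alpha\da}c_{\delta\dot\delta}\br{c_\beta c_\gamma}
=\epsilon_{\da\dot\delta}(\epsilon_{\alpha\beta}\epsilon_{\delta\gamma}
+\epsilon_{\alpha\gamma}\epsilon_{\delta\beta})$, both sides equal
$$
k_r\br{n\bar k}\,\bar k_\dg
\big(k^\beta r_\gamma\chi_\beta{}^{\gamma\dg}-k_r\xi^\dg\big).
$$
Adding (\ref{U1}) and (\ref{U2}) and comparing with (\ref{XG}), we
obtain
$$
U(p;c,c)+U(c;c,p)=\frac12\bar\nabla^2(\bar X\,\omega\cdot\chi).
$$
So the first bracket of (\ref{Rom}) is canceled by the last term of
(\ref{DK}).

\noindent
{\bf Two and three factors $p$} Now
$K_1=-u_r^2\big[\frac16\br{nc_u}+\frac1{24}\br{np_u}\big]$. Using
(\ref{leib}) and then (\ref{cyc}), we find
\begin{align*}
\bar\nabla^2\big(u_r^2\br{nx_u}\big)
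&\approx U(x;p,p)-3u_rT_{n,r}(x,p,p)\\
&=-2U(x;p,p)-6U(p;x,p).
\end{align*}
Therefore
$$
\bar\nabla^2K_1\approx\frac13U(c;p,p)+U(p;c,p)+\frac13U(p;p,p),
$$
which cancels the second line of (\ref{Rom}). This completes the
derivation of (\ref{main}).

\section{Cubic and quartic potentials}

Here we show that $I(c)$ and $I(p)$ are removable. Up to a sign,
$$
I(x)=\int d^8z\,\vartheta^\beta B_\beta(x),\qquad
B_\beta(x)=\sH u^\alpha\br{c_\beta x_\alpha},
$$
where $B_\beta(x)$ is evaluated on the scalar mode. Let us call an
expression trivial if it has the form
$D_\beta C+\bar D_\da C^\da_\beta+\partial_aC^a_\beta$, where all the
$C$'s are covariant polynomials in $H$, $X$, $\bar X$ and their
derivatives. Since $\vartheta$ is chiral, a trivial $B_\beta$ gives a
removable variation. We shall not need numerical coefficients. An
arrow will mean that the left side is, modulo trivial terms, a linear
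combination of the terms listed on the right. Besides (\ref{ident}) we
use its consequences $\bar D^\db H_{\beta\db}\propto D_\beta X$ and
$\partial_a\chi_\beta{}^a\propto D_\beta e_1$.

\subsection{Variation $I(c)$}

By Lorentz covariance, $B_\beta(c)$ is a combination
$b_\beta(H,\chi)$ of $H_a\chi_\beta{}^a$ and $H_{\beta\db}\xi^\db$.
Both are trivial:
\begin{equation}
H_a\chi_\beta{}^a=\frac12D_\beta(H^aH_a),\qquad
H_{\beta\db}\xi^\db\ \to\ \bar X\bar D^\db H_{\beta\db}
\ \propto\ D_\beta(X\bar X).
\end{equation}

\subsection{Variation $I(p)$}

Applying the derivation $c\to p$ to $B_\beta(c)$, we obtain
$$
2B_\beta(p)=e_1b_\beta(H,\chi)-b_\beta(H\Pi,\chi)-b_\beta(H,\chi\Pi).
$$
So $B_\beta(p)$ belongs to the space $\mathcal V$ spanned by
\begin{gather*}
B_1=e_1H_a\chi_\beta{}^a,\qquad B_2=H^a\Pi_{ab}\chi_\beta{}^b,\qquad
B_3=e_1H_{\beta\db}\xi^\db,\\
B_4=H^a\Pi_{a,\beta\db}\,\xi^\db,\qquad
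B_5=H_{\beta\db}\,\chi_\alpha{}^a\Pi_a{}^{\alpha\db}.
\end{gather*}
Moreover $\int d^8z\,B_\beta(p)=0$ for every $\Phi$, because $\sH$ is
exact and $u$, $c$, $p$ are closed. We now show that any element of
$\mathcal V$ whose integral vanishes identically is trivial.

First, all five terms reduce to the following three:
$$
Z_1=e_1\bar XD_\beta X,\qquad Z_2=\bar XH^a\partial_aD_\beta X,\qquad
Z_3=\bar X\,\partial_{\beta\db}H_a\,\bar D^\db H^a .
$$
Indeed, writing $H^2=H^aH_a$ and $\chi^2=\chi^{\alpha a}\chi_{\alpha a}$,
we have
\begin{align}
B_1&\ \to\ \bar X\bar D^2D_\beta H^2\ \to\
\bar X\partial_{\beta\db}\bar D^\db H^2\ \to\ Z_2,\ Z_3,\nonumber\\
B_2&\ \to\ \chi_\beta{}^a\partial_aH^2\ \to\ H^2D_\beta e_1\ \to\ B_1,
\nonumber\\
B_3&\ \to\ e_1\bar X\bar D^\db H_{\beta\db}\ \to\ Z_1,\\
B_4&\ \to\ \bar X\,\Pi_{a,\beta\db}\bar D^\db H^a\ \to\ Z_3,\nonumber\\
B_5&\ \to\ H_{\beta\db}\bar D^\db\chi^2\ \to\ \chi^2D_\beta X\ \to\
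X\chi_\beta{}^a\partial_a\bar X\ \to\ Z_1,\ Z_2 .\nonumber
\end{align}
In the second and fourth lines we substituted
$\Pi=\bar\Pi+i\partial H$. The terms with $\bar\Pi$ are proportional
to $D_\beta(H^a\bar\Pi_{ab}H^b)$ and
$D_\beta(\bar X\,\bar D_\db H_a\bar D^\db H^a)$, so they are trivial.
Thus $\mathcal V$ modulo trivial terms has dimension at most three.

Second, the integrals of $B_1$, $B_3$ and $B_5$ are linearly
independent. In momentum space their parts linear in $\bar\Phi$ have
the form
$$
\int\bar\Phi(k_3)\,G_\beta{}^\gamma(k_1,k_2)\,
D_\gamma\Phi(k_1)\,\Phi(k_2),\qquad k_1+k_2+k_3=0 .
$$
The part of $G$ symmetric in $k_1,k_2$ gives a total derivative. The
antisymmetric part $G^-$ gives a non-zero functional, whose derivative
with respect to $\bar\Phi$ is proportional to
$G^-_\beta{}^\gamma D_\gamma\Phi(k_1)D^2\Phi(k_2)$. Let us write
$2k_{2\,\beta\db}k_1^{\gamma\db}=(k_1\cdot k_2)\delta_\beta^\gamma
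+N_\beta{}^\gamma$, where $N$ is traceless and antisymmetric in
$k_1,k_2$, and put $Q=(k_1\cdot k_2)(k_1^2-k_2^2)$. Up to non-zero
factors we find
$$
\begin{array}{c|c|c}
 & G(k_1,k_2) & G(k_1,k_2)-G(k_2,k_1)\\ \hline
B_1 & k_2^2\,(k_1\cdot k_3)\,\delta_\beta^\gamma & Q\\
B_3 & 2k_2^2\,k_{3\,\beta\db}k_1^{\gamma\db} & Q-(k_1^2+k_2^2)N\\
B_5 & 2(k_1\cdot k_2)\,k_{3\,\beta\db}k_2^{\gamma\db}
 & Q+2(k_1\cdot k_2)N
\end{array}
$$
The entries of the last column are linearly independent.

Trivial terms have zero integral. So integration is a linear map of
rank at least three on a quotient of dimension at most three, and it
is injective there. Hence $B_\beta(p)$ is trivial and $I(p)$ is
removable.

\end{document}
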